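\documentclass[12pt]{amsbook}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\kk{\Bbbk}
\newcommand\MM{\mathcal{M}}
\newcommand\HH{\mathcal{H}}
\newcommand\CC{\mathcal{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\EE{\mathcal{E}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fs{\mathfrak{s}}
\newcommand\ep{\varepsilon}
\newcommand\Cat{\mathrm{Cat}}

\newtheorem{Theorem}{Theorem}[chapter]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{The existence of prime manifolds in dimensions 7 and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter{Introduction}

An $n$-manifold $M$ is called \emph{prime} if it is not invertible under connected sum and if, whenever $M$ is a connected summand of $A\#B$, it is a connected summand of $A$ or of $B$. Here manifolds are closed, connected and oriented, and isomorphisms preserve orientation. The prime manifolds are thus the prime elements of the monoid $\MM_n^{\Cat}$ of isomorphism classes of $n$-manifolds, where $\Cat$ is the smooth, piecewise linear or topological category. They should be distinguished from the \emph{irreducible} manifolds, which are the non-units that are not sums of two non-units.

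By the theorem of Kneser \cite{Kn} and Milnor \cite{Mi}, every irreducible $3$-manifold is prime. In higher dimensions the uniqueness of connected sum decompositions was studied for highly connected manifolds by Wall \cite{Wa1}, and in general by Bokor, Crowley, Friedl, Hebestreit, Kasprowski, Land and Nicholson \cite{B+}. These authors showed that for $n\geq5$ every non-unit of $\MM_n^{\Cat}$ is a sum of irreducible manifolds, and that unique factorisation fails for all $n\geq4$. They also took up the problem of whether there are any prime manifolds in high dimensions. They proved that the Wu manifold $SU(3)/SO(3)$ is prime in the submonoid of simply connected $5$-manifolds, where a complete classification is available. To our knowledge, no prime element of $\MM_n^{\Cat}$ itself was known for any $n\geq4$. The difficulty is that $A$ and $B$ are arbitrary, and in particular have arbitrary fundamental groups. We solve the existence problem for all $n\geq7$.

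\begin{thm}\label{thmA}
For every $n\geq7$ there are infinitely many smooth, simply connected rational homology $n$-spheres, no two homotopy equivalent, each of which is prime in $\MM_n^{\rm Diff}$, in $\MM_n^{\rm PL}$ and in $\MM_n^{\rm Top}$.
\end{thm}

Having very little homology does not make a manifold prime. For an odd prime $p$, let $L(\theta)$ be a $2$-connected $7$-manifold with $H^4\cong\Z/p$, linking form $(\theta/p)$ and trivial tangential invariant. If $\theta$ is a quadratic non-residue, then the forms $(1/p)$ and $(\theta/p)$ are not isometric, but their doubles are. By the classification of Wilkens \cite{Wi}, $L(1)$ is a summand of $L(\theta)\#L(\theta)$ but not of $L(\theta)$. We shall use cup products to prevent summands from mixing in this way.

We write $N^\circ$ for the complement of an open disc in a manifold $N$, based at a point of its boundary, and $\omega_N\in\pi_{n-1}(N^\circ)$ for the class of the boundary sphere.

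\begin{Definition}\label{defadm}
Let $p$ be an odd prime and $M$ a simply connected $n$-manifold. Put $R=\widetilde H^*(M^\circ;\F_p)$, let $\beta$ be the Bockstein operator and let $\fs=\{x\in R: xR=0\}$. We call $M$ \emph{$p$-admissible} if
\begin{enumerate}
\item[(A)] $\widetilde H_*(M^\circ;\Z)$ is annihilated by $p$ and $M^\circ$ is stably parallelizable,
\item[(B)] $\fs\neq R$, and $R$ is not the direct sum of two non-zero, graded, $\beta$-invariant ideals,
\item[(C)] $\fs\cap\ker\beta$ is zero in all degrees divisible by $4$.
\end{enumerate}
\end{Definition}

For a fixed large prime $p$ we write $X\sim X'$ if there is a based homotopy equivalence $X^\circ\to X'^\circ$ which takes $\omega_X$ to $\omega_{X'}$ and preserves the $p$-local Pontryagin classes (see Section \ref{chapprelim}.\ref{secsurg}). Isomorphic manifolds are related in this way, and related manifolds are oriented homotopy equivalent.

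\begin{thm}\label{thmB}
For all $n\geq7$ and $d\geq1$ there is a number $p_0(n,d)$ with the following property. Let $p\geq p_0(n,d)$ be a prime and let $M\in\MM_n^{\Cat}$ be $p$-admissible with $\dim R\leq d$. Then, for all $A,B,X,X'\in\MM_n^{\Cat}$,
\begin{enumerate}
\item if $M\#X\sim A\#B$ then, after possibly interchanging $A$ and $B$, there is a manifold $A'$ with $A\cong M\#A'$ and $X\sim A'\#B$,
\item $M$ is prime and irreducible,
\item if $m(N)$ is the largest $r$ for which the sum of $r$ copies of $M$ is a summand of $N$, then $m(A\#B)=m(A)+m(B)$,
\item if $M\#X\cong M\#X'$ then $X\sim X'$.
\end{enumerate}
\end{thm}

\begin{Remark}
Part 3 is the uniqueness statement of Kneser and Milnor for the summand $M$: up to adding homotopy spheres, $M$ occurs equally often in any two decompositions of a manifold into irreducible summands.
\end{Remark}

\begin{Remark}
We do not decide whether there are prime manifolds of dimension $4$, $5$ or $6$. Condition (B) requires a non-zero product of three classes of positive degree in $M$, so $n\geq6$, and for $n=6$ such a product contradicts (C). Nor do we know whether $\sim$ may be replaced by $\cong$ in part 4.
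\end{Remark}

\begin{Remark}
Several of our arguments have well known models. Lemma \ref{lemsmall} is Fitting's argument from the Krull--Schmidt theorem; for a version of that theorem used on cohomology rings see \cite{FW}. Lemma \ref{lemnil} is a quantitative form of the nilpotence arguments of Dror and Zabrodsky \cite{DZ}, and Lemma \ref{lemhur} is a familiar $p$-local form of the Cartan--Serre theorem. The idea of improving an equivalence step by step, using a linear retraction onto a Lie subalgebra, appears in the work of Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}. The first half of Lemma \ref{lemstep} is a fragment of the Lazard correspondence \cite{La}.
\end{Remark}

The chapters are arranged as follows. Chapter \ref{chapprelim} collects what we need from surgery and from homotopy theory. Chapter \ref{chapuni} involves no manifolds. There we show that two ways of splitting a homotopy class over a wedge have a common refinement if they differ by a unipotent equivalence. In Chapter \ref{chapprime} we show that a relation $M\#X\sim A\#B$ produces such an equivalence, and we deduce Theorem \ref{thmB}. In Chapter \ref{chapex} we construct $p$-admissible manifolds in every dimension $n\geq7$, which gives Theorem \ref{thmA}.

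\chapter{Preliminaries}\label{chapprelim}

\section{Punctured manifolds}\label{secpunct}
Spaces are connected, based and of the homotopy type of CW-complexes. We often use one letter for a map and for the homomorphisms it induces on homotopy and homology. We put $\kk=\Z_{(p)}$. A class in $\pi_{n-1}(Z)$ is \emph{homologically trivial} if its image in $H_{n-1}(Z;\Z)$ is zero. The classes $\omega_N$ are homologically trivial because $N$ is oriented.

Since $(A\#B)^\circ$ is the boundary connected sum of $A^\circ$ and $B^\circ$, we may identify
$$(A\#B)^\circ\simeq A^\circ\vee B^\circ,\qquad \omega_{A\#B}=\omega_A+\omega_B.$$
We may also view $(M\#X)^\circ$ as the interior connected sum of $M$ with $X^\circ$. Dragging the disc at which $M$ is attached around a loop in $X^\circ$ gives an automorphism of $(M\#X)^\circ$ which fixes the boundary. By such automorphisms we can change the based inclusion of $M^\circ$ by the action of any element of $\pi_1(X^\circ)$.

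\section{Surgery at large primes}\label{secsurg}
The homotopy groups of $PL/O$, $Top/O$ and $BSG$ are finite, and the Pontryagin classes define a rational equivalence $BSO\to\prod_{j>0}K(\Z,4j)$. We always take $p$ so large that the maps
$$BSO\to BS\Cat,\qquad G/\Cat\to BS\Cat,\qquad BSO\to\prod_{j>0}K(\Z,4j)$$
induce isomorphisms on $\pi_q\otimes\kk$ for $q\leq n+1$. This is a bound depending only on $n$. A $\Cat$-manifold then has Pontryagin classes with coefficients in $\kk$, and we write
$$P(N^\circ)=\sum_{j>0}p_j(N^\circ)\in\widetilde H^*(N^\circ;\kk).$$
If $K$ is a finite complex of dimension at most $n$ whose reduced homology is $p$-torsion, then obstruction theory gives bijections
\begin{equation}\label{eqni}
[K,G/\Cat]\cong[K,BS\Cat]\cong\prod_{j>0}H^{4j}(K;\kk).
\end{equation}

We use two consequences of the $\pi$-$\pi$ theorem. They hold in the topological category by \cite{KS}.

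\begin{Theorem}[Wall {\cite[Theorem 12.1, Theorem 3.3 and Chapter 10]{Wa2}}]\label{thmwall}
Let $n\geq7$.
\begin{enumerate}
\item Let $T=T_1\cup_{T_0}T_2$ be the union of two $n$-dimensional simple Poincar\'e pairs $(T_i,T_0)$, with $T_0$ and $T_1$ simply connected. Every simple homotopy equivalence from a closed manifold $A$ to $T$ is homotopic to one which, for some decomposition $A=A_1\cup_\partial A_2$ into compact manifolds, restricts to homotopy equivalences of pairs $(A_i,\partial A_i)\to(T_i,T_0)$.
\item Let $K$ be a compact, simply connected $n$-manifold with non-empty, simply connected boundary. A homotopy equivalence of manifold pairs $(A_1,\partial A_1)\to(K,\partial K)$ with trivial normal invariant in $[K,G/\Cat]$ is homotopic, as a map of pairs, to a $\Cat$-isomorphism.
\end{enumerate}
\end{Theorem}

\section{Wedges and filtrations}\label{secwedge}
We write $\HH(Z)$ for the reduced integral homology of the universal cover $\widetilde Z$. A based map acts on $\HH$ through its based lift. If $Z=\bigvee Z_i$, then $\widetilde Z$ consists of copies of the $\widetilde Z_i$ joined in the pattern of a tree, and is homotopy equivalent to the wedge of these copies. Hence
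$$\HH(Z)=\bigoplus_i\Z[\pi_1Z]\otimes_{\Z[\pi_1Z_i]}\HH(Z_i).$$

\begin{Definition}
A \emph{filtration of length $\ell$} of the wedge $Z=\bigvee Z_i$ consists of graded $\Z[\pi_1Z_i]$-submodules
$$\HH(Z_i)=F^0\supset F^1\supset\dots\supset F^\ell=0$$
for each $i$. We give $\HH(Z)$ the induced filtration. A based map $\Phi:Z\to Z$ is \emph{unipotent} if it induces the identity on $\pi_1Z$ and $(\Phi-1)F^r\subset F^{r+1}$ for all $r$.
\end{Definition}

By Whitehead's theorem a unipotent map is a homotopy equivalence. Its inverse acts on $\HH(Z)$ as a polynomial in $\Phi$, and the homotopy classes of unipotent maps form a group. If $C$ is the wedge of some of the $Z_i$, we let $\ep_C:Z\to C\subset Z$ be the map collapsing the others, and we abbreviate $\ep_{Z_i}$ to $\ep_i$. The maps $\ep_C$ are commuting idempotents which preserve the filtration of $\HH(Z)$.

\section{Two lemmas on loop spaces}

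\begin{Lemma}\label{lemnil}
For all $n$ and $\ell$ there is an integer $\nu=\nu(n,\ell)\geq2$ with the following property. Let $W$ be simply connected, and let a monoid $\EE$ act on $W$ by homotopy classes of maps, preserving a filtration of length $\ell$ of the graded group $\widetilde H_*(W)$. Call two elements of $\EE$ congruent if they act equally on the quotients of the filtration, and let $J\subset\Z[\EE]$ be the ideal spanned by the differences of congruent elements. Then $J^\nu$ annihilates $\pi_q(W)$ and $H_q(\Omega W)$ for $q\leq n$.
\end{Lemma}

\begin{proof}
Define the depth of a $\Z[\EE]$-module $V$ to be the least $r$ with $J^rV=0$. Depth does not increase on passing to subquotients, and it is subadditive in extensions. A module has depth at most one precisely when congruent elements act equally on it, and this property is inherited by any functor of such modules. Filtering both variables, we see that the depths of $V\otimes V'$ and ${\rm Tor}(V,V')$ are at most the product of the depths of $V$ and $V'$.

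Now consider a fibration with trivial local coefficients which is natural for $\EE$. By the Serre spectral sequence, bounds for the depths of the homology groups of the base and fibre give bounds for the total space. Applying this inductively to $K(JV,i)\to K(V,i)\to K(V/JV,i)$, we bound the depth of $H_s(K(V,i))$ in terms of $s$ and the depth of $V$.

Let $W_q$ be the $q$th Postnikov section of $W$. There is a natural exact sequence
\begin{equation}\label{eqhur}
H_{q+1}(W_{q-1})\to\pi_q(W)\to H_q(W),
\end{equation}
and there are natural principal fibrations $W_q\to W_{q-1}$ and $\Omega W_q\to\Omega W_{q-1}$, with fibres $K(\pi_qW,q)$ and $K(\pi_qW,q-1)$. By induction on $q$, the depths of $\pi_q(W)$, $H_s(W_q)$ and $H_s(\Omega W_q)$ are bounded in terms of $q$, $s$ and $\ell$. Finally $H_q(\Omega W)=H_q(\Omega W_{q+1})$.
\end{proof}

\begin{Lemma}\label{lemhur}
If $q\geq1$ and $p>q+1$, then the Hurewicz homomorphism $\pi_q(\Omega C)\otimes\kk\to H_q(\Omega C;\kk)$ is injective for every space $C$.
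\end{Lemma}

\begin{proof}
Passing to the universal cover, and then to a direct limit, we may assume that $C$ is a simply connected finite complex. Put $W=\Omega C$. As $W$ is a simple space we have the sequence \eqref{eqhur}. Let $\lambda$ be a primitive root modulo $p$ and let $\psi$ be the $\lambda$th power map of $W$. It acts on the homotopy groups as multiplication by $\lambda$.

For a finitely generated abelian group $V$, the ring $H^*(K(V,i);\F_p)$ is generated in degrees less than $p$ by additive classes of degrees $i$ and $i+1$ \cite{Ca}. For $i\leq q-1$ these generators have degree at most $q$. The Serre spectral sequences of the Postnikov tower therefore show that the eigenvalues of $\psi$ on $H^{q+1}(W_{q-1};\F_p)$ have the form $\lambda^w$ with $2\leq w\leq q+1$. None of these is equal to $\lambda$. By Nakayama's lemma $\psi-\lambda$ is surjective on $H_{q+1}(W_{q-1};\kk)$. Since it is zero on $\pi_q(W)$, the first map of \eqref{eqhur} vanishes after localising at $p$.
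\end{proof}

\chapter{Unipotent equivalences of wedges}\label{chapuni}

This chapter is devoted to the following theorem. It is essential that the bound on $p$ does not depend on the spaces $Z_i$.

\begin{Theorem}\label{thmref}
Let $n\geq3$, let $\nu=\nu(n,\ell)$ and let $p>\max(2^\nu,\nu n)$. Let $Z=Z_1\vee Z_2\vee Z_3$ have a filtration of length $\ell$, let $y\in\widetilde H^*(Z;\kk)$ and let
$$v\in\pi_{n-1}(Z_1)\oplus\pi_{n-1}(Z_2\vee Z_3),\qquad w\in\pi_{n-1}(Z_1\vee Z_2)\oplus\pi_{n-1}(Z_3)$$
be homologically trivial elements of $\pi_{n-1}(Z)$. Suppose that $\Phi v=w$ for a unipotent map $\Phi$ which acts trivially on $\pi_{n-1}(Z)\otimes\Z[1/p]$ and fixes each class $\ep_i^*y$. Then there are homotopy equivalences
$$\Psi=\Psi_1\vee\Psi_{23},\qquad\Psi'=\Psi'_{12}\vee\Psi'_3$$
of $Z$, preserving the indicated subwedges and fixing $y$, and classes $c_i\in\pi_{n-1}(Z_i)$, such that
$$\Psi v=\Psi'w=c_1+c_2+c_3.$$
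\end{Theorem}

We keep the notation and hypotheses of the theorem throughout the chapter. Put $\Pi=\pi_{n-1}(Z)\otimes\kk$. Let $\EE$ be the monoid of based homotopy classes of self-maps of $Z$ which preserve the filtration of $\HH(Z)$. We apply Lemma \ref{lemnil} to $\widetilde Z$, and let $\fa\subset{\rm End}(\Pi)$ be the $\kk$-span of the image of $J$. Then $\fa^\nu=0$, and $\fa$ is closed under multiplication on either side by the $\ep_C$. A unipotent map $\Theta$ acts on $\Pi$ as an element of $1+\fa$. As $p>\nu$, the usual series define $\log\Theta\in\fa$, and $\Theta^t=\exp(t\log\Theta)$ on $\Pi$ for all $t\in\Z$.

\section{The logarithm of a unipotent map}
The next lemma expresses the fact that a logarithm behaves like a derivation, while a homologically trivial class behaves like a sum of products.

\begin{Lemma}\label{lemlog}
Let $Z=C\vee D$ be a division of the three summands into two groups. If $\Theta$ is unipotent and $\omega\in\pi_{n-1}(D)$ is homologically trivial, then $\ep_C(\log\Theta)\omega=0$ in $\Pi$.
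\end{Lemma}

\begin{proof}
We take $\Omega$ to be Kan's loop group functor, applied to reduced singular complexes, so that the loop group of a point is trivial. Let $\CC=C_*(\Omega Z;\kk)$ be the differential graded algebra of normalised chains and let $\phi$ be its endomorphism induced by $\Theta$. We have $H_*(\Omega Z)=\Z[\pi_1Z]\otimes H_*(\Omega\widetilde Z)$, and $\Theta$ is the identity on $\pi_1Z$. So by Lemma \ref{lemnil}, $(\phi-1)^\nu=0$ on $H_q(\CC)$ for $q\leq n$.

\emph{Step 1: an algebra of polynomial orbits.} Let $\CC[t]$ be the algebra of polynomials in a variable $t$ of degree zero, and let $\sigma$ be the substitution $t\mapsto t+1$. Let $E_r$ be the complex whose elements of degree $q$ are the pairs $(c,h)\in\CC_q[t]\oplus\CC_{q+1}[t]$ of polynomials of degree at most $r$ in $t$. Set
$$d(c,h)=(dc,\ \phi c-\sigma c-dh),$$
$$(c,h)(c',h')=(cc',\ h\,\sigma c'+(-1)^{|c|}(\phi c)\,h').$$
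Then $E=\bigcup E_r$ is a differential graded algebra with $E_rE_s\subset E_{r+s}$. The maps $(c,h)\mapsto c$ and ${\rm ev}:(c,h)\mapsto c(0)$ are homomorphisms. Let $L_r$ be the kernel of ${\rm ev}$ on $E_r$. We claim that
\begin{equation}\label{eqzero}
H_{q-1}(L_r)\to H_{q-1}(L_{r+\nu})\ \text{ is zero if } 1\leq q\leq n\text{ and }r+\nu<p.
\end{equation}
Consider $\phi-\sigma$ on polynomials of degree less than $p$ with coefficients in $H_*(\CC)$ and zero constant term. It is injective, since a polynomial in its kernel vanishes at $0,1,\dots,p-1$. Hence every class in $H_{q-1}(L_r)$ has the form $[(0,h)]$ with $h$ a cycle. Let $T$ be the inverse of $\sigma-1$ taking values in the polynomials with zero constant term. It raises degree by one, and is defined over $\kk$ on polynomials of degree less than $p-1$. The polynomial
$$x=-\sum_{i=0}^{\nu-1}(\phi-1)^iT^{i+1}[h]\in H_q(\CC)[t]$$
has degree at most $r+\nu$, has zero constant term and satisfies $(\phi-\sigma)x=[h]$. This proves \eqref{eqzero}.

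\emph{Step 2: lifting a free model.} Choose a quasi-isomorphism of augmented differential graded algebras $\cA\to C_*(\Omega D;\kk)$, where $\cA$ is a free algebra on generators of non-negative degree which lie in its augmentation ideal $I$. On the subalgebra generated in degrees at most $n-2$, we lift the composite $\cA\to\CC$ through ${\rm ev}$ to a homomorphism $\rho$ into $E$, in such a way that $\rho(\cA_q)\subset E_{\nu q}$.

Let $x$ be a generator of degree $q$ with image $a\in\CC$. If $q=0$, then $\phi a-a=dh$ for some $h\in\CC_1$, because $\Theta$ is the identity on $\pi_1Z$. We put $\rho(x)=(a,h)$. If $q>0$, then by induction $\rho(dx)-d(a,0)$ is a cycle of $L_{\nu(q-1)}$. By \eqref{eqzero} it is equal to $dz$ for some $z\in L_{\nu q}$, and we put $\rho(x)=(a,0)+z$.

\emph{Step 3: the linear term.} There is an isomorphism ${\rm Tor}^{\cA}_*(\kk,\kk)\cong H_*(D;\kk)$ \cite{Mo}, and $I$ is free as a graded $\cA$-module. Therefore $H_{n-2}(I/I^2)\cong H_{n-1}(D;\kk)$, and $I\to I/I^2$ induces the homology suspension. Let $\widehat\omega\in H_{n-2}(\Omega D;\kk)$ be the Hurewicz image of the adjoint of $\omega$. Its suspension is the Hurewicz image of $\omega$, which is zero. So $\widehat\omega$ is represented by a cycle $u\in I^2$.

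Write $\rho(u)=(c,h)$. The polynomial $[c]\in H_{n-2}(\CC)[t]$ has degree less than $p$, has constant term $\widehat\omega$ and satisfies $\sigma[c]=\phi[c]$. Comparing values at $0,1,\dots,p-1$, we find that $[c]=\exp(t\log\phi)\widehat\omega$. Thus the coefficient of $t$ in $[c]$ is $(\log\phi)\widehat\omega$.

Now follow $\rho$ by the projection $E\to\CC[t]$ and by the map induced by $\ep_C$. This gives a homomorphism into $\CC[t]$. Since $\ep_C$ is constant on $D$, it takes the generators to multiples of $t$, and hence takes $u$ to a multiple of $t^2$. Therefore $\ep_C(\log\phi)\widehat\omega=0$. This class is the Hurewicz image of the adjoint of $\ep_C(\log\Theta)\omega$, so Lemma \ref{lemhur} completes the proof.
\end{proof}

\section{Diagonal parts}
Let $U$ be the group of unipotent homotopy classes which fix each $\ep_i^*y$ and fix the image of each $\ep_iv$ in $\pi_{n-1}(Z)\otimes\Z[1/p]$. It contains $\Phi$. For a division $Z=C\vee D$, we call an element of $U$ \emph{diagonal} if it is the wedge of a self-map of $C$ and a self-map of $D$.

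The \emph{diagonal part} $\Theta^\delta$ of $\Theta\in U$ is the map equal to $\ep_C\Theta$ on $C$ and to $\ep_D\Theta$ on $D$. We check that $\Theta^\delta\in U$. It is the identity on $\pi_1Z$, and so acts $\Z[\pi_1Z]$-linearly on $\HH(Z)$. If $Z_i\subset C$ and $x\in F^r\HH(Z_i)$, then $\Theta^\delta x-x=\ep_C(\Theta x-x)$ lies in $F^{r+1}$, and similarly for $D$. Thus $\Theta^\delta$ is unipotent. It fixes the required classes because $\ep_C$ and $\ep_D$ each either fix or annihilate every one of them.

\begin{Lemma}\label{lemstep}
Let $Q=\ep_C+\ep_D\in{\rm End}(\Pi)$. Let $u\in\pi_{n-1}(C)\oplus\pi_{n-1}(D)$ be homologically trivial, let $\Theta\in U$, and suppose that $z=\Theta u-u$ has finite order. Then there is a diagonal element $\Xi\in U$ such that, in $\Pi$,
$$\Xi u-u\in Qz+\fa z.$$
\end{Lemma}

\begin{proof}
Put $\theta=\log\Theta$ and $\theta'=\ep_C\theta\ep_C+\ep_D\theta\ep_D$. We first realise a multiple of $\theta'$ as the logarithm of a diagonal element on $Q\Pi$.

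The polynomials $Q+\sum_{r\geq1}t^ra_r$ with $a_r\in Q\fa^rQ$ form a group, and all have degree less than $\nu$. Let $\Gamma$ be the subgroup of those whose value at every integer is the action on $Q\Pi$ of a diagonal element of $U$. The maps $(\Theta^t)^\delta$ show that $\Gamma$ contains
$$\ep_C\exp(t\theta)\ep_C+\ep_D\exp(t\theta)\ep_D\equiv\exp(t\theta')\pmod{t^2},$$
where the last exponential is taken on $Q\Pi$. If $\gamma\in\Gamma$ and $\gamma(t)\equiv\exp(Nt\theta')$ modulo $t^r$ with $r\geq2$, then
$$\gamma(t)^{2^r}\gamma(2t)^{-1}\equiv\exp\big((2^r-2)Nt\theta'\big)\pmod{t^{r+1}},$$
since the error terms of degree $r$ cancel. The left hand side lies in $\Gamma$. Apply this for $r=2,\dots,\nu-1$ and set $t=1$. We obtain a diagonal element $\Xi$ which acts on $Q\Pi$ as $\exp(N\theta')$, where $N=\prod(2^r-2)$ is prime to $p$ because $p>2^\nu$. The order of $z$ in $\Pi$ is a power of $p$, so after replacing $\Xi$ by a power we may assume that $Nz=z$.

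Lemma \ref{lemlog} gives $\ep_C\theta\ep_Du=0=\ep_D\theta\ep_Cu$, so that $\theta'u=Q\theta u$. From the series for the logarithm, $\theta u=(1+a)z$ for some $a\in\fa$. From the series for the exponential, there is an $a'\in\fa$ with
$$\Xi u-u=(1+a')N\theta'u=(1+a')Q(1+a)z.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmref}]
Consider the commuting projections $Q=\ep_1+\ep_{Z_2\vee Z_3}$ and $Q'=\ep_{Z_1\vee Z_2}+\ep_3$ of $\pi_{n-1}(Z)$. Their product is $\ep_1+\ep_2+\ep_3$. After inverting $p$ we have $v=w$, hence $v=QQ'v=\sum\ep_iv$, and this class is fixed by $U$.

Let $\Psi,\Psi'\in U$ be diagonal for the first and second division respectively. To begin with we take both to be the identity. Put $z=\Psi'w-\Psi v$. By the previous paragraph the order of $z$ is a power of $p$, so $z$ vanishes if it vanishes in $\Pi$. Since $Q$ fixes $\Psi v$ and $Q'$ fixes $\Psi'w$, we have
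$$(1-Q')(1-Q)z=0.$$
The classes $\Psi v$ and $\Psi'w$ are homologically trivial and lie in one $U$-orbit. We apply Lemma \ref{lemstep} with $u=\Psi v$ and $\Theta=\Psi'\Phi\Psi^{-1}$, and replace $\Psi$ by $\Xi\Psi$. This changes $z$ to an element $z_1$ of $(1-Q)z+\fa z$. We then apply the lemma to $u=\Psi'w$ and the second division, and modify $\Psi'$ in the same way. This changes $z_1$ to an element of
$$(1-Q')z_1+\fa z_1\subset(1-Q')(1-Q)z+\fa z=\fa z.$$
As $\fa^\nu=0$, after $\nu$ such rounds we have $\Psi v=\Psi'w$. This class is fixed by $QQ'$, and so has the form $c_1+c_2+c_3$. Finally, all elements of $U$ fix $y=\sum\ep_i^*y$.
\end{proof}

\chapter{Primality of the manifolds $M$}\label{chapprime}

In this chapter we prove Theorem \ref{thmB}. We fix a $p$-admissible manifold $M$ with $\dim R\leq d$, and we write $K=M^\circ$. The first two sections show that $K$ is a wedge summand of $A^\circ$ or of $B^\circ$. Theorem \ref{thmref} then splits the boundary class, and surgery turns the result into a connected sum.

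\section{Small maps}
We call a map $s:K\to W$ \emph{small} if $s^*\widetilde H^*(W;\F_p)\subset\fs$. A small map followed by any map is small.

\begin{Lemma}\label{lemsmall}
\begin{enumerate}
\item A small map induces zero on $H^{4j}(-;\kk)$ for $j>0$.
\item A composite of $d$ small self-maps of $K$ induces zero on $\widetilde H_*(K;\Z)$.
\item If $i:K\to\bigvee W_\alpha$ has a left homotopy inverse, then exactly one of its components $i_\alpha:K\to W_\alpha$ is not small.
\end{enumerate}
\end{Lemma}

\begin{proof}
{\em (1.)} By (A), reduction modulo $p$ embeds $\widetilde H^*(K;\kk)$ in $\ker\beta$. Now use (C).

{\em (2.)} Let $\Lambda$ be the algebra of degree preserving linear maps $u:R\to R$ which commute with $\beta$ and satisfy $u(xx')=u(x)x'$. The image and kernel of an idempotent of $\Lambda$ are $\beta$-invariant ideals. By (B) the finite dimensional algebra $\Lambda$ has no idempotents other than $0$ and $1$, and so it is local. The maps $u\in\Lambda$ with $u(R)\subset\fs$ form an ideal, which is proper because $\fs\neq R$. This ideal is therefore nilpotent, and since $\dim R\leq d$ its $d$th power is zero.

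If $s$ is a small self-map then $s^*(xx')=0=s^*(x)x'$, so $s^*$ lies in this ideal. The claim follows, because $\widetilde H_*(K;\Z)$ embeds in $\widetilde H_*(K;\F_p)$ by (A).

{\em (3.)} Let $r_\alpha:W_\alpha\to K$ be the restrictions of the left inverse, and put $u_\alpha=(r_\alpha i_\alpha)^*$. As $K$ is compact almost all the $u_\alpha$ vanish, and $\sum u_\alpha=1$. Classes from different wedge summands have product zero. Hence
$$u_\alpha(x)x'=u_\alpha(x)u_\alpha(x')=u_\alpha(xx'),$$
so that $u_\alpha\in\Lambda$. Since $\Lambda$ is local some $u_\alpha$ is invertible, and then $i_\alpha$ is not small. For $\gamma\neq\alpha$ the image of $i_\gamma^*$ annihilates $u_\alpha(R)=R$, so $i_\gamma$ is small.
\end{proof}

For a simply connected space $W$ we define a decreasing filtration by
$$G^0(W)=\widetilde H_*(W;\Z),\qquad G^{r+1}(W)=\sum_{s:K\to W\ \rm small}s_*G^r(K).$$
Every map of simply connected spaces preserves it. In particular it is invariant under deck transformations, and $G^r(\bigvee W_\alpha)=\bigoplus G^r(W_\alpha)$. By Lemma \ref{lemsmall} we have $G^d(K)=0$, and hence $G^{d+1}(W)=0$ for every $W$.

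\section{Exchanging wedge summands}

\begin{Proposition}\label{propexch}
Suppose that $M\#X\sim A\#B$. After possibly interchanging $A$ and $B$, there are a finite complex $Y$, based homotopy equivalences
$$e:K\vee Y\to A^\circ,\qquad h:X^\circ\to Y\vee B^\circ,$$
and a self-map $\Phi$ of $Z=K\vee Y\vee B^\circ$ with the following properties.
\begin{enumerate}
\item $\Phi(\omega_M+h\omega_X)=e^{-1}\omega_A+\omega_B$.
\item $\Phi$ is unipotent for a filtration of length $2d+1$.
\item $\Phi$ acts trivially on $\pi_{n-1}(Z)\otimes\Z[1/p]$.
\item The class $y=e^*P(A^\circ)+P(B^\circ)$ vanishes on $K$, the map $\Phi$ fixes each $\ep_i^*y$, and $h^*y=P(X^\circ)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $(i,j):K\vee X^\circ\to A^\circ\vee B^\circ$ be the given equivalence. The lift $\tilde\imath$ of $i$ to the universal cover has a left homotopy inverse. This cover is equivalent to a wedge of copies of $\widetilde{A^\circ}$ and $\widetilde{B^\circ}$, so by Lemma \ref{lemsmall} exactly one component of $\tilde\imath$ is not small. We may suppose that it lands in a copy of $\widetilde{A^\circ}$. Dragging $M$ around a loop, as in Section \ref{chapprelim}.\ref{secpunct}, changes $\tilde\imath$ by an arbitrary deck transformation. So we may suppose that this is the copy containing the base point. Let $f:K\to A^\circ$ be the based map whose lift is this component. Then
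\begin{equation}\label{eqsmall}
\tilde\imath_*-\tilde f_*\ \text{ is a finite sum of homomorphisms induced by small maps,}
\end{equation}
and the same holds in cohomology.

The self-map $(i,j)^{-1}(f,j)$ of $K\vee X^\circ$ is the identity on $X^\circ$, and hence on $\pi_1$. By \eqref{eqsmall} it acts trivially on the quotients $G^r/G^{r+1}$ for the universal cover. Therefore $(f,j)$ is a homotopy equivalence.

Let $Y$ be the mapping cone of $f$, and let $c:A^\circ\to Y$ be the inclusion, which is an isomorphism on $\pi_1$. Passing to cofibres under $K$, the equivalence $(f,j)$ yields an equivalence
$$h=(c\vee1)j:X^\circ\to Y\vee B^\circ.$$
Let $s:Y\to A^\circ$ be the restriction of $jh^{-1}$, followed by the collapse of $B^\circ$. Then $cs\simeq1$. So $s$ splits the long exact sequence relating $\Z[\pi_1A]\otimes\HH(K)$, $\HH(A^\circ)$ and $\HH(Y)$, and $e=(f,s)$ is a homotopy equivalence. We define
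$$\Phi=(e\vee1)^{-1}(i,jh^{-1}).$$
Let $q:Z\to Y\vee B^\circ$ collapse $K$. Since $(c\vee1)(e\vee1)\simeq q$, we have
\begin{equation}\label{eqq}
q\Phi|_{Y\vee B^\circ}\simeq1.
\end{equation}
Note also that $\Phi|_K=(e\vee1)^{-1}i$, while the inclusion of $K$ in $Z$ is $(e\vee1)^{-1}f$.

{\em (1.)} This holds by the definition of $\Phi$.

{\em (2.)} On $\HH(K)$ put $F^{2r}=F^{2r+1}=G^r$. On $\HH(Y)$ and $\HH(B^\circ)$ put $F^0=G^0$ and $F^{2r-1}=F^{2r}=G^r$. Then $F^{2d+1}=0$. Write $G^r(\widetilde Z)=G_K^r\oplus G_Y^r$, where $G_K^r$ comes from the copies of $K$ and $G_Y^r$ from all the other copies. Thus
$$F^{2r}=G_K^r\oplus G_Y^r,\qquad F^{2r+1}=G_K^r\oplus G_Y^{r+1}.$$
By \eqref{eqq}, $\Phi$ is the identity on $\pi_1$, and $\Phi-1$ maps $G_Y^r$ into $G^r(\widetilde Z)\cap\ker q=G_K^r\subset F^{2r+1}$. By \eqref{eqsmall}, $\Phi-1$ maps $G_K^r$ into $G^{r+1}(\widetilde Z)=F^{2r+2}$. So $\Phi$ is unipotent.

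{\em (3.)} By (A), $q$ induces an isomorphism on $\HH\otimes\Z[1/p]$, and hence on the higher homotopy groups tensored with $\Z[1/p]$. Its inverse is induced by the inclusion of $Y\vee B^\circ$. Now use \eqref{eqq}.

{\em (4.)} By \eqref{eqsmall} and Lemma \ref{lemsmall}, the maps $i$ and $f$ agree on $\kk$-cohomology in positive degrees divisible by $4$. Hence $y|_K=P(M^\circ)=0$. Each $\ep_i^*y$ is therefore pulled back along $q$. Its image under $\Phi^*$ vanishes on $K$ for the same reason, and agrees with $\ep_i^*y$ on $Y\vee B^\circ$ by \eqref{eqq}. Finally $h^*y=h^*\Phi^*y=P(X^\circ)$, since $(i,j)$ preserves Pontryagin classes.
\end{proof}

\section{Splitting off $M$}

\begin{Proposition}\label{propsplit}
Let $Y$ be a finite complex and $g:A^\circ\to K\vee Y$ a based homotopy equivalence. Suppose that $g\omega_A=\omega_M+c$ with $c\in\pi_{n-1}(Y)$, and that $P(A^\circ)=g^*y$ with $y\in\widetilde H^*(Y;\kk)$. Then $A\cong M\#A'$, and there is a based homotopy equivalence $A'^\circ\to Y$ which takes $\omega_{A'}$ to $c$ and pulls $y$ back to $P(A'^\circ)$.
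\end{Proposition}

\begin{proof}
Replace $Y$ by the mapping cylinder of $c$. Form $T=K\cup_{S^{n-1}}Y$, gluing by a reflection. Then $T\simeq(K\vee Y)\cup_{\omega_M+c}e^n$, so $g$ extends to a homotopy equivalence $A\to T$. Since $\pi_1Y=\pi_1T$, we can make this equivalence simple by changing $Y$ within its homotopy type relative to $S^{n-1}$.

Both $T$ and $(K,S^{n-1})$ satisfy simple Poincar\'e duality over $\Z[\pi_1T]$. By the five lemma and the sum formula for torsion, so does $(Y,S^{n-1})$. Part 1 of Theorem \ref{thmwall} gives a decomposition $A=A_1\cup_\partial A_2$ and orientation preserving equivalences
$$(A_1,\partial A_1)\to(K,S^{n-1}),\qquad(A_2,\partial A_2)\to(Y,S^{n-1}).$$
Restriction from $A$ to $A^\circ$ is an isomorphism on cohomology in degrees less than $n$. So the Pontryagin classes of $A_1$ vanish, and those of $A_2$ are pulled back from $y$.

By \eqref{eqni} the stable normal bundle of $A_1$ is trivial, as is that of $K$. Again by \eqref{eqni}, the first equivalence has trivial normal invariant. Part 2 of Theorem \ref{thmwall} now gives an isomorphism $A_1\cong M^\circ$. This identifies $\partial A_2$ with the standard sphere, and we use this identification to define $A'=A_2\cup D^n$. Then $A\cong M\#A'$ and $A'^\circ=A_2$.
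\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose $p_0(n,d)$ so that the bound of Section \ref{chapprelim}.\ref{secsurg} holds, and so that the bound of Theorem \ref{thmref} holds for $\ell=2d+1$.

{\em (1.)} By Proposition \ref{propexch} we may apply Theorem \ref{thmref} to $Z=K\vee Y\vee B^\circ$, with $v=\omega_M+h\omega_X$ and $w=e^{-1}\omega_A+\omega_B$. Comparing components, we find that
$$\Psi_1\omega_M=c_1,\qquad\Psi_{23}h\omega_X=c_2+c_3,$$
$$\Psi'_{12}e^{-1}\omega_A=c_1+c_2,\qquad\Psi'_3\omega_B=c_3.$$
The equivalence $g=(\Psi_1^{-1}\vee1)\Psi'_{12}e^{-1}$ takes $\omega_A$ to $\omega_M+c_2$ and pulls $y$ back to $P(A^\circ)$. By Proposition \ref{propsplit}, $A\cong M\#A'$, where $(A'^\circ,\omega_{A'},P(A'^\circ))$ is equivalent to $(Y,c_2,y|_Y)$. The equivalence
$$(1\vee\Psi_3'^{-1})\Psi_{23}h:X^\circ\to Y\vee B^\circ$$
takes $\omega_X$ to $c_2+\omega_B$ and pulls $y$ back to $P(X^\circ)$. Thus $X\sim A'\#B$.

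{\em (2.)} In these dimensions the units of $\MM_n^{\Cat}$ are the homotopy spheres \cite{B+}. So $M$ is not a unit, and it is prime by part 1. A connected sum decomposition of $M$ splits $R$ into two $\beta$-invariant ideals. By (B) one of them is zero, and by (A) the corresponding summand is a homotopy sphere. So $M$ is irreducible.

{\em (3.)} The number $m(N)$ is finite because $H^*(N;\F_p)$ is finite dimensional, and clearly $m(A\#B)\geq m(A)+m(B)$. Conversely, we claim that $(\#^rM)\#X\sim A\#B$ implies $r\leq m(A)+m(B)$. For $r>0$, part 1 gives, say, $A\cong M\#A'$ and $(\#^{r-1}M)\#X\sim A'\#B$. As $m(A)\geq m(A')+1$, the claim follows by induction on $r$.

{\em (4.)} Apply part 1 with $\{A,B\}=\{M,X'\}$. In one case $M\cong M\#A'$ and $X\sim A'\#X'$. Then $A'^\circ$ is contractible and so $X\sim X'$. In the other case $X'\cong M\#A'$ and $X\sim A'\#M\cong X'$.
\end{proof}

\chapter{Construction of admissible manifolds}\label{chapex}

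It remains to find $p$-admissible manifolds for which $\dim R$ does not depend on $p$. We obtain them by three surgeries on a sum of products.

\begin{Theorem}\label{thmex}
For every $n\geq7$ and every odd prime $p$ there is a smooth $p$-admissible $n$-manifold $M_{n,p}$ with $\dim R=24$.
\end{Theorem}

\section{The manifolds $M_{n,p}$}
Put $a=3$ if $n\equiv2\pmod4$ and $a=2$ otherwise, and put $b=n-2a-1$. Then $b\geq a$, and neither $n-a$ nor $n-b=2a+1$ is divisible by $4$.

The complex $S^1\cup_pe^2$ embeds in $S^5$. Suspending, we embed $S^a\cup_pe^{a+1}$ in $S^{a+4}\subset S^{a+b+2}$, where it has codimension at least $3$. Let $V$ be a smooth regular neighbourhood, $V'$ the closure of its complement and $L=\partial V$. Then $L$ is a simply connected, stably parallelizable manifold of dimension $a+b+1=n-a$. By Alexander duality the reduced homology of $V'$ is $\Z/p$, in degree $b$. Moreover $H_j(L)=H_j(V)\oplus H_j(V')$ for $0<j<n-a$.

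In these degrees $H^*(L;\F_p)$ has a basis $x,\beta x,y,\beta y$, where $x$ has degree $a$ and comes from $V$, and $y$ has degree $b$ and comes from $V'$. Products of two classes from the same side vanish, and $xy$ and $\beta x\,\beta y$ lie in zero groups. So by Poincar\'e duality $x\,\beta y$ and $\beta x\,y$ both generate the top cohomology group.

Let $N$ be the connected sum of three copies of $L\times S^a$, indexed by $i\in\Z/3$. In the $i$th copy, let $s_i\in H_a(N)$ be the class of $S^a$ and let $z_i$ be the corresponding mod $p$ cohomology class. Let $t_i\in H_a(N)$ be the generator of the summand $H_a(V)$ with $x_i(t_i)=1$. The manifold $N$ is $(a-1)$-connected and stably parallelizable, and $n>2a+1$. We may therefore perform framed surgeries \cite{KM} on three disjoint $a$-spheres representing the classes
$$s_i-t_{i+1}.$$
We let $M=M_{n,p}$ be the result. It is simply connected and stably parallelizable.

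\section{The cohomology of $M_{n,p}$}

\begin{proof}[Proof of Theorem \ref{thmex}]
Let $W$ be the trace of the surgeries. Up to homotopy it is obtained from $N$ by attaching three $(a+1)$-cells, and from $M$ by attaching three $(n-a)$-cells.

{\em (A.)} In degrees strictly between $0$ and $n$, the homology of $N$ consists of twelve copies of $\Z/p$, together with $\Z^3$ in each of the degrees $a$ and $n-a$. The attaching classes span a complement to the torsion subgroup of $H_a(N)$. The three copies of $L$ form a basis of $H_{n-a}(W)$, and their intersection matrix with the attaching spheres is invertible. So $H_{n-a}(W)\to H_{n-a}(W,M)$ is an isomorphism. It follows that $\widetilde H_*(M^\circ)$ is isomorphic to the torsion subgroup of $H_*(N)$. This proves (A), and shows that $\dim R=24$.

We next compute the products. With coefficients in $\F_p$, the map $H^*(W)\to H^*(M)$ is onto. The map $H^*(W)\to H^*(N)$ is injective, and its image consists of the classes vanishing on the attaching spheres. In degrees strictly between $0$ and $n$, this image is spanned by the twelve classes
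\begin{equation}\label{eqbasis}
X_i=x_i+z_{i-1},\qquad\beta X_i,\qquad y_i,\qquad\beta y_i\qquad(i\in\Z/3),
\end{equation}
together with classes which are products in $N$.

The fundamental classes of $M$ and $N$ agree in $W$, so the form $\tau(u,u',u'')=\langle uu'u'',[M]\rangle$ on $R$ may be computed in $N$. By Poincar\'e duality its radical is $\fs$. Products of four classes of positive degree vanish in $N$, so the classes \eqref{eqbasis} span $R/\fs$. On these classes $\tau$ is non-zero precisely on the six triples
$$\{X_i,\ \beta y_i,\ X_{i+1}\},\qquad\{\beta X_i,\ y_i,\ X_{i+1}\}.$$
Each class lies in some triple, and no two classes lie together in more than one. Hence \eqref{eqbasis} is a basis of $R/\fs$, and $\dim\fs=12$. We have $R\cdot R\subset\fs$, and $\fs$ is the orthogonal complement of $R\cdot R$ for the Poincar\'e pairing. Counting dimensions gives $R\cdot R=\fs$.

{\em (B.)} Let $e$ be the projection onto one summand of a decomposition of $R$ into two graded ideals. It acts on $R/\fs$, and $\tau(eu,u',u'')=\tau(u,eu',u'')$. Call two distinct basis elements \emph{neighbours} if they lie in a common triple. The annihilator in $R/\fs$ of a basis element is spanned by the basis elements which are not its neighbours, and it is preserved by $e$. Fix a basis element $u$, and intersect the annihilators of all the basis elements which are not neighbours of $u$. We find that $eu$ is a combination of those $u'$ whose neighbours are all neighbours of $u$.

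The sets of neighbours of $\beta y_i$, $\beta X_i$ and $y_i$ are
$$\{X_i,X_{i+1}\},\qquad\{y_i,X_{i+1}\},\qquad\{\beta X_i,X_{i+1}\},$$
and that of $X_i$ is $\{X_{i-1},X_{i+1},\beta y_{i-1},\beta y_i,\beta X_{i-1},y_{i-1}\}$. So the only possibility with $u'\neq u$ is $u=X_i$ and $u'=\beta y_{i+1}$. This is excluded because their degrees, $a$ and $b+1$, differ.

Thus every basis element is an eigenvector of $e$. Neighbours have the same eigenvalue, and any two basis elements are joined by a chain of neighbours. After replacing $e$ by $1-e$ if necessary, we therefore have $e(R)\subset\fs$. Then $e(uu')=e(u)u'=0$, so $e$ vanishes on $R\cdot R=\fs$, and $e=e^2=0$. This proves (B).

{\em (C.)} The Poincar\'e pairing makes $\fs$ dual to $R/\fs$, and $\beta$ is self-adjoint up to sign. So $\fs\cap\ker\beta$ is dual to the cokernel of $\beta$ on $R/\fs$, which has the basis $X_i,y_i$. It is therefore concentrated in degrees $n-a$ and $n-b$, and neither is divisible by $4$.
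\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The manifold $M_{n,p}$ is $p$-admissible in each of the three categories. By Theorem \ref{thmB} it is prime in each of them when $p\geq p_0(n,24)$. It is a simply connected rational homology sphere, and its homology determines $p$.
\end{proof}

\end{document}
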